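\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}\newcommand{\sT}{\mathscr T}
\newcommand{\sU}{\mathscr U}\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}\newcommand{\sZ}{\mathscr Z}
\newcommand{\mI}{\mathcal I}
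\newcommand{\LA}{\Lambda}\newcommand{\SI}{\Sigma}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Mon}{Mon}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\LMod}{LMod}\DeclareMathOperator{\RMod}{RMod}

\title{Unital operads as monoids, without exactness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
May, Zhang, and Zou identified based and unital operads in a suitably cocomplete symmetric monoidal category with monoids in $\LA$-sequences. We prove this for every symmetric monoidal category or $\infty$-category, where the $\LA$-sequences form a multicategory, and we give necessary and sufficient conditions for the resulting Kelly products to be monoidal. In the unital case, the condition is distributivity over finite coproducts of objects that map to the unit. In the based case, for an additive category, it is preservation of countable colimits. As an application, strictly unital operads in suitable monoidal model categories present the $\infty$-category of unital operads.
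\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a manuscript of 1972, Kelly \cite{Kel} showed that operads in a cocomplete closed symmetric monoidal category are the monoids for a composition product of symmetric sequences. An operad with a chosen constant has more underlying structure, since the constant can be fed into any of the inputs of an operation. May, Zhang, and Zou \cite{MZZ} built that structure into the ground category and proved the analog of Kelly's theorem. The definition of an operad mentions no colimits, yet both theorems need colimits to exist and to be preserved by the tensor product. Our purpose is to remove these requirements, to determine what they are needed for, and to do both homotopy coherently.

From now on, ``category'' means $\infty$-category, and colimits and orbits are understood accordingly. Ordinary categories are included, and for them these notions are the classical ones. Let $(\sV,\otimes,\mI)$ be a symmetric monoidal category. Let $\LA$ be the category of finite sets and injections and let $\SI$ be its subcategory of bijections. We work with countable skeleta, write $n$ for a set with $n$ elements, and reserve $\emptyset$ for initial objects of ground categories.

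\begin{defn}
A \emph{based object} is an object $X$ with a map $\mI\to X$. A \emph{$\LA$-diagram} is a functor $\sD\colon\LA^{op}\to\sV$. A \emph{$\LA$-sequence} is a $\LA$-diagram with a base map $\eta\colon\mI\to\sD(0)$, and a \emph{based operad} is an operad $\sC$ with a base map $\eta\colon \mI\to\sC(0)$. Either is \emph{unital} if $\eta$ is invertible.
\end{defn}

Write $\boxtimes$ for Day convolution. The Kelly product of $\LA$-sequences is the coend $\sD\odot\sE=\sD\otimes_\LA\sE^{\boxtimes*}$. The main theorem of \cite{MZZ} gives the following.

\begin{thm}[May--Zhang--Zou]\label{old}
Let $\sV$ be an ordinary bicomplete closed symmetric monoidal category. The $\LA$-sequences in $\sV$ form a monoidal category under $\odot$, and its monoids are the based operads. The monoids among unital $\LA$-sequences are the unital operads.
\end{thm}

In place of closedness, \cite{MZZ} assumes only that $\otimes$ commutes with finite colimits. We shall see that this is more than the unital statement needs and less than the based statement needs.

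For symmetric sequences, Ching \cite{Ching} showed that without any such exactness one still has a normal oplax monoidal structure. Finding its analog for $\LA$ is posed as a problem in \cite[\S11.3]{MZZ}. Fan and Zou \cite{FZ} have since constructed, by a universal procedure, a normal oplax structure that extends the Kelly product in an ordinary category and has unital operads as its unital monoids. This is the strongest earlier result known to us. We claim no priority for the existence of an oplax structure in the ordinary cocomplete case, and we have not compared their structure with ours.

Our first theorem has no hypothesis on $\sV$.

\begin{thm}\label{A}
Let $\sV$ be any symmetric monoidal category. The $\LA$-sequences in $\sV$ are the objects of a multicategory $\sK(\sV)$, natural in $\sV$, whose category of monoids is equivalent to the category of based operads in $\sV$. The monoids in the full submulticategory $\sU(\sV)$ of unital $\LA$-sequences correspond to the unital operads.
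\end{thm}

Thus colimits serve only to represent the multimorphisms, and exactness serves only to make the representing objects associative and unital. The next two theorems say how much exactness that takes.

\begin{notn}
A partition $\pi$ of $n$ is a set of disjoint nonempty subsets with union $n$; the empty set has one partition. Put $\sE_\pi=\bigotimes_{b\in\pi}\sE(b)$. Call an object \emph{augmentable} if it admits a map to $\mI$, and let $\sV_a\subset\sV$ be the full subcategory of such objects.
\end{notn}

\begin{thm}\label{B}
Suppose that $\sV_a$ has finite coproducts, as it does if $\sV$ does. Then $\sU(\sV)$ is a normal oplax monoidal category with binary product
\[ \mu_2(\sD,\sE)(n)=\coprod_{\pi}\sD(\pi)\otimes\sE_\pi, \]
where $\pi$ runs over the partitions of $n$. It is monoidal if and only if $A\otimes-\colon\sV_a\to\sV_a$ preserves finite coproducts for every $A\in\sV_a$.
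\end{thm}

Every binary coproduct in $\sV_a$ occurs in this formula with $n=2$, so the existence assumption is needed even to write the product down.

\begin{thm}\label{C}
Suppose that $\sV$ has countable colimits. Then $\sK(\sV)$ is a normal oplax monoidal category with binary product
\begin{equation}\label{mu2}
\mu_2(\sD,\sE)(n)=\coprod_\pi\int^{m\in\LA}\sD(\pi\amalg m)\otimes\sE(0)^{\otimes m}\otimes\sE_\pi .
\end{equation}
\begin{enumerate}[(i)]
\item It is monoidal if and only if every $A\otimes-$ preserves the initial object and the colimits \eqref{mu2}.
\item Suppose that all objects are augmentable, as when $\sV$ is cartesian or pointed. Then it is monoidal if and only if every $A\otimes-$ preserves finite coproducts and the coends $\sG\otimes_\LA X^{\otimes*}$, for $\LA$-diagrams $\sG$ and based objects $X$.
\item If $\sV$ is additive, it is monoidal if and only if every $A\otimes-$ preserves countable colimits.
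\end{enumerate}
\end{thm}

Having the ordinary and the coherent statements in one framework allows us to compare them. Berger and Moerdijk \cite{BM} gave conditions under which strictly unital operads form a model category; see also \cite[\S11.2]{MZZ}. One wants to know that insisting on $\sC(0)=\mI$ on the nose loses no homotopical information. For spaces, Fresse, Turchin, and Willwacher \cite{FTW} proved that it does not change derived mapping spaces. We write $\sM_\infty$ for the $\infty$-category presented by a model category $\sM$, and we call an operad \emph{constant-free} if $\sC(0)=\emptyset$.

\begin{thm}\label{D}
Let $\sM$ be a combinatorial symmetric monoidal model category with cofibrant unit $\mI$. Assume that $\mI$ is fibrant or $\sM$ is right proper, and that constant-free operads in $\sM$ form a model category with termwise weak equivalences and fibrations. Then unital operads in $\sM$ also form such a model category, and it presents the $\infty$-category of unital operads in $\sM_\infty$.
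\end{thm}

This applies to simplicial sets and, by \cite{Hin}, to chain complexes over any commutative ring.

After recalling our tools in Section~\ref{prel}, we prove the coherent form of Theorem~\ref{old} in Section~\ref{pres}. The idea is that $\LA$-sequences are the bimodules over the free operad on one constant. The right module half of this is due to Fresse \cite[5.1.8]{Fr1}, and the relative composition product of operadic bimodules is well known \cite{GJ}. In Section~\ref{comb} we compute the Kelly product. Its unital case reflects Fresse's description of unitary operads by their positive arities \cite[Chapter 2]{Fr2}. In Section~\ref{oper} we deduce Theorem~\ref{A} by the familiar device of passing to presheaves; compare \cite{Hau} and \cite[Remark 2.10]{Hei} for symmetric sequences. Theorems \ref{B} and \ref{C} are proved in Section~\ref{mon} and Theorem~\ref{D} in Section~\ref{strict}. Section~\ref{remarks} gives examples, among them one showing that preservation of finite colimits does not make $\odot$ associative.

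\section{Categorical preliminaries}\label{prel}

By a multicategory we mean a nonsymmetric colored $\infty$-operad, and by a monoid in it an associative algebra. We write $\Mul(X_1,\dots,X_r;Y)$ for the spaces of multimorphisms.

\begin{defn}
A multicategory is a \emph{normal oplax monoidal category} if each functor $\Mul(X_1,\dots,X_r;-)$, $r\geq0$, is corepresented by an object $\mu_r(X_1,\dots,X_r)$. Composition then gives maps
\[ \alpha\colon\mu_r(X_1,\dots,X_r)\rtarr\mu_{r-s+1}(X_1,\dots,\mu_s(X_{l+1},\dots,X_{l+s}),\dots,X_r) \]
for $s\geq0$. The multicategory is \emph{monoidal} if all of these are equivalences.
\end{defn}

For ordinary categories these are the usual notions \cite{Ching,Her}. In general they express that a fibration is locally cocartesian or cocartesian \cite[2.4.2.8]{HTT}.

Call a symmetric monoidal category $\sW$ \emph{presentable} if its underlying category is presentable and $\otimes$ preserves colimits in each variable. Morphisms between such categories are colimit preserving symmetric monoidal functors, and a \emph{$\sW$-algebra} is such a category under $\sW$. The functor categories $\SI^{op}[\sW]$ and $\LA^{op}[\sW]$ are $\sW$-algebras under Day convolution. Writing $S\cdot Z$ for a coproduct of copies of $Z$, put
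\[ \mI_0=\LA(-,0)\cdot\mI,\qquad \mI_1=\LA(-,1)\cdot\mI,\qquad \mathbf 1=\SI(-,1)\cdot\mI. \]
We also regard $\mI_0$, the unit for $\boxtimes$, as a symmetric sequence.

The category $\LA$ is the free symmetric monoidal category on a based object \cite[2.1.3.9, 2.2.4.9]{HA}. Thus a based object $X$ gives a functor $X^{\otimes*}$ on $\LA$, and $\LA^{op}[\sW]$ is the free $\sW$-algebra on the based object $\mI_0\to\mI_1$. The morphism that classifies $X$ is $\sD\mapsto\sD\otimes_\LA X^{\otimes*}$. Coends over $\LA$ are colimits over its twisted arrow category, so they are countable colimits.

Similarly, $\SI^{op}[\sW]$ is the free $\sW$-algebra on $\mathbf 1$. Composition of its endomorphisms defines the composition product $\circ$, which is a monoidal structure with unit $\mathbf 1$, natural in $\sW$. Its monoids are the operads in $\sW$. It acts on every $\sW$-algebra by
\[ \sD\circ Z=\coprod_{k}\sD(k)\otimes_{\SI_k}Z^{\otimes k}, \]
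and morphisms of $\sW$-algebras are linear for this action. The action preserves colimits in $\sD$ and sifted colimits in $Z$. See \cite[\S4.1.2]{Bra} and \cite[\S3]{BCN}, and see \cite{Ara} for agreement with other definitions. For ordinary $\sW$, this is Kelly's product.

We shall use four results from \cite{HA}. In the first three, $(\sA,\circ)$ is a monoidal category and $\sZ$ is left tensored over $\sA$. Both have geometric realizations, and the product and the action preserve them in each variable.
\begin{enumerate}[(H1)]
\item \cite[4.3.2.7, 4.4.1.28, 4.4.3.12, 3.4.1.7] For a monoid $B$ in $\sA$, the category $\LMod_B(\RMod_B\sA)$ of bimodules is monoidal under the relative product $\circ_B$, and its monoids are the monoids in $\sA$ under $B$.
\item \cite[4.8.5.8] Let $M\in\sZ$. Suppose that $-\circ M$ has a right adjoint $G$ that is conservative and preserves realizations, and that the maps $D\circ GZ\to G(D\circ Z)$ are equivalences. Then $GM$ is a monoid and $G$ lifts to an $\sA$-linear equivalence $\sZ\simeq\RMod_{GM}\sA$.
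\item \cite[\S4.7.1]{HA} For monoids $B$ and $C$ in $\sA$, the space of monoid maps $B\to C$ is the space of left $B$-module structures on the object $C$ of $\RMod_C\sA$. Indeed, $C$ is the endomorphism monoid of that object.
\item \cite[4.7.3.5, 4.7.3.16] A conservative right adjoint is monadic if its source has realizations and it preserves them. A functor between two categories monadic over a third is an equivalence if it commutes with the forgetful functors and the induced maps of free objects are equivalences.
\end{enumerate}

\section{The Kelly product in the presentable case}\label{pres}

Let $\sW$ be presentable. In this section we prove the following result.

\begin{thm}\label{presthm}
The category of $\LA$-sequences in $\sW$ has a monoidal structure, natural in $\sW$, with unit $\mI_1$ and product $\sD\odot\sE\simeq\sD\otimes_\LA\sE^{\boxtimes*}$. Its category of monoids is equivalent to the category of based operads in $\sW$, compatibly with the underlying symmetric sequences and base maps.
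\end{thm}

Let $i\colon\SI\to\LA$ be the inclusion. Left Kan extension $i_!$ is a morphism of $\sW$-algebras, so its right adjoint $i^*$ is lax symmetric monoidal. The first lemma, with its proof, is the coherent form of a result of \cite[\S3]{MZZ}.

\begin{lem}\label{day}
The functor $i^*$ is strong symmetric monoidal. Thus
\[ \sE^{\boxtimes k}(n)\simeq\coprod_{f\colon n\to k}\ \bigotimes_{j\in k}\sE(f^{-1}j), \]
where $f$ runs over all functions.
\end{lem}
\begin{proof}
The object $(\sD\boxtimes\sE)(n)$ is the colimit of the $\sD(p)\otimes\sE(q)$ over the opposite of the category of injections $u\colon n\to p\amalg q$. That category has one component for each subset $S=u^{-1}(p)$ of $n$, and the bijection $n\cong S\amalg(n\smallsetminus S)$ is an initial object of this component. The same holds with bijections in place of injections. Both convolutions are therefore $\coprod_S\sD(S)\otimes\sE(n\smallsetminus S)$. Clearly $i^*$ preserves the unit.
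\end{proof}

\begin{lem}\label{right}
The symmetric sequence $\sB=i^*\mI_1=\mI_0\amalg\mathbf 1$ is an operad, and $i^*$ lifts to a linear equivalence from $\LA^{op}[\sW]$ to the category of right $\sB$-modules.
\end{lem}
\begin{proof}
We apply (H2) with $M=\mI_1$. The functor $-\circ\mI_1$ is $i_!$, and $i^*$ is conservative and preserves colimits. By Lemma~\ref{day}, $i_!\dashv i^*$ is an adjunction of $\sW$-algebras, so the maps $\sD\circ i^*\sE\to i^*(\sD\circ\sE)$ are equivalences.
\end{proof}

Now let $\sC$ be any operad. The endofunctor $\mI_0\circ-$ of $\RMod_\sC$ inverts all maps, since the underlying symmetric sequence of $\mI_0\circ M$ is always $\mI_0$. As $\RMod_\sC$ has an initial object, this functor is canonically constant at the free module $Z=\mI_0\circ\sC$. A left $\sB$-module $M$ in $\RMod_\sC$ therefore receives a natural map
\[ Z\simeq\mI_0\circ M\rtarr\sB\circ M\rtarr M. \]

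\begin{lem}\label{left}
The resulting functor $\LMod_\sB(\RMod_\sC)\to(\RMod_\sC)_{Z/}$ is an equivalence.
\end{lem}
\begin{proof}
Both categories are monadic over $\RMod_\sC$, with free objects $\sB\circ M$ and $Z\amalg M$. The comparison map $Z\amalg M\to\sB\circ M$ restricts to the unit on $M$. By the unit law for $\sB$, it restricts on $Z$ to the inclusion of $\mI_0\circ M$. Since $\sB\circ M\simeq(\mI_0\circ M)\amalg M$, it is an equivalence, and (H4) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{presthm}]
By Lemma~\ref{right} and the case $\sC=\sB$ of Lemma~\ref{left}, $\sB$-bimodules are $\LA$-diagrams under $\mI_0$, that is, $\LA$-sequences. Define $\odot$ to be $\circ_\sB$. By (H1), its monoids are the operads under $\sB$. By (H3) and Lemma~\ref{left}, restriction along $\mI_0\to\sB$ gives equivalences
\[ \Map_{\mathrm{operads}}(\sB,\sC)\simeq\Map_{\RMod_\sC}(\mI_0\circ\sC,\sC)\simeq\Map_\sW(\mI,\sC(0)). \]
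Hence operads under $\sB$ are based operads.

To identify the product, let $\Psi=-\otimes_\LA\sE^{\boxtimes*}$ be the endomorphism of the $\sW$-algebra $\LA^{op}[\sW]$ that classifies a $\LA$-sequence $\sE$. It is linear, so it acts on left $\sB$-modules, compatibly with the base maps of Lemma~\ref{left}. It sends $\mI_0\to\mI_1$ to $\mI_0\to\sE$, hence it sends the left module $\mI_1$ to the left module $\sE$. Since $\Psi$ also preserves realizations,
\[ \Psi(\sD)\simeq\Psi(\sD\circ_\sB\mI_1)\simeq\sD\circ_\sB\Psi(\mI_1)\simeq\sD\odot\sE. \]
Finally, a morphism $\sW\to\sW'$ preserves composition products, their actions, realizations, and the map $\mI_0\to\mI_1$. All of our identifications are therefore natural in $\sW$.
\end{proof}

\section{Combinatorics of the Kelly product}\label{comb}

We continue to assume that $\sW$ is presentable.

\begin{prop}\label{formula}
Let $\sD$ and $\sE$ be $\LA$-sequences in $\sW$ and let $X=\sE(0)$. There is a natural equivalence
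\[ (\sD\odot\sE)(n)\simeq\coprod_\pi\big(\sD(\pi\amalg-)\otimes_\LA X^{\otimes*}\big)\otimes\sE_\pi, \]
where $\pi$ runs over the partitions of $n$. If $\sE$ is unital, the right side is $\coprod_\pi\sD(\pi)\otimes\sE_\pi$. In particular, unital $\LA$-sequences are closed under $\odot$.
\end{prop}
\begin{proof}
Evaluation at $0$ is strong symmetric monoidal. For each $\pi$ we thus have a map
\[ \sE_\pi\otimes X^{\otimes m}\rtarr\sE^{\boxtimes\pi}(n)\otimes\sE^{\boxtimes m}(0)\rtarr\sE^{\boxtimes(\pi\amalg m)}(n), \]
natural in $m\in\LA$. Its adjoint is a map to $\sE^{\boxtimes*}(n)$ from the left Kan extension of $\sE_\pi\otimes X^{\otimes*}$ along $\pi\amalg-$. The category of injections $\pi\amalg m\to k$ has one component for each injection $u\colon\pi\to k$, with terminal object $m=k\smallsetminus u(\pi)$. The value of the Kan extension at $k$ is therefore
\[ \coprod_{u\colon\pi\to k}\sE_\pi\otimes X^{\otimes(k\smallsetminus u(\pi))}. \]
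A function $n\to k$ amounts to a partition $\pi$ together with an injection $\pi\to k$. By Lemma~\ref{day}, the sum over $\pi$ of our adjoint maps is an equivalence. Applying $\sD\otimes_\LA-$ gives the formula. If $X=\mI$, then $X^{\otimes*}=\LA(0,-)\cdot\mI$, and the coend is $\sD(\pi)$ by the co-Yoneda lemma.
\end{proof}

The next two lemmas will allow us to find prescribed colimits inside Kelly products.

\begin{lem}\label{coends}
Let $\sG$ be a $\LA$-diagram and $X$ a based object in $\sW$.
\begin{enumerate}[(i)]
\item If $\sG(m)=\emptyset$ for $m\geq2$, then $\sG\otimes_\LA X^{\otimes*}$ is the pushout of
\[ \sG(0)\longleftarrow\sG(1)\rtarr\sG(1)\otimes X. \]
\item If $X=\mI\amalg\mI$, based by the first summand, then $\sG\otimes_\LA X^{\otimes*}\simeq\coprod_m\sG(m)_{\SI_m}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), a termwise check shows that $\sG$ is the pushout of
\[ \LA(-,0)\cdot\sG(0)\longleftarrow\LA(-,0)\cdot\sG(1)\rtarr\LA(-,1)\cdot\sG(1), \]
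and the co-Yoneda lemma applies. In (ii), $X^{\otimes m}$ is the coproduct of copies of $\mI$ indexed on the subsets of $m$. Thus $X^{\otimes*}$ is the left Kan extension of the constant functor $\mI$ on $\SI$.
\end{proof}

\begin{lem}\label{shift}
In any category with countable colimits, every $\LA$-diagram $\sG$ is a retract of $\sD(1\amalg-)$ for some $\LA$-diagram $\sD$.
\end{lem}
\begin{proof}
Put $\sD(k)=\int^m\LA(k,1\amalg m)\cdot\sG(m)$. Since $\sG(k)\simeq\int^m\LA(k,m)\cdot\sG(m)$, it suffices to find a retraction of $\LA(k,m)\to\LA(1\amalg k,1\amalg m)$ that is natural in both $k$ and $m$. Write $*$ for the added point. For an injection $f\colon1\amalg k\to1\amalg m$ and $j\in k$, put
\[ \bar f(j)=\begin{cases}f(j)&\text{if }f(j)\neq*,\\ f(*)&\text{if }f(j)=*.\end{cases} \]
Then $\bar f$ is an injection $k\to m$, and $\overline{(1\amalg b)f(1\amalg a)}=b\bar fa$ for injections $a$ and $b$. Moreover, $\overline{1\amalg u}=u$.
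\end{proof}

\section{The redefinition of based and unital operads}\label{oper}

Now let $\sV$ be arbitrary. Enlarging the universe, we may assume that it is small. The category $\sP(\sV)$ of presheaves of spaces is presentable under Day convolution, and the Yoneda embedding is symmetric monoidal \cite[4.8.1.12]{HA}. We use it to regard $\sV$ as a full subcategory of $\sP(\sV)$. An \emph{operad in $\sV$} is an operad in $\sP(\sV)$ whose terms lie in $\sV$; Remark~\ref{agree} compares this with the usual definitions.

\begin{defn}
The \emph{Kelly multicategory} $\sK(\sV)$ has the $\LA$-sequences in $\sV$ as objects. It is the full submulticategory that they span in the monoidal category of $\LA$-sequences in $\sP(\sV)$. Thus
\[ \Mul(\sD_1,\dots,\sD_r;\sF)=\Map(\sD_1\odot\cdots\odot\sD_r,\sF), \]
where the product is formed in presheaves.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{A}]
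A monoid in a full submulticategory is a monoid in the ambient one whose underlying object lies in the subcategory. By Theorem~\ref{presthm}, the monoids in $\sK(\sV)$ are the based operads in $\sP(\sV)$ with terms in $\sV$. Unitality is the same condition on both sides. A symmetric monoidal functor $\sV\to\sV'$ extends to a morphism $\sP(\sV)\to\sP(\sV')$, which gives the naturality.
\end{proof}

\begin{rem}\label{agree}
Let $F\colon\sW\to\sW'$ be a morphism of presentable symmetric monoidal categories. It induces monoidal functors on symmetric sequences and on $\LA$-sequences. If $F$ is fully faithful, these are full embeddings of multicategories. If the right adjoint of $F$ is fully faithful, then by adjunction their lax monoidal right adjoints are full embeddings of multicategories. This has three consequences.
\begin{enumerate}[(i)]
\item For ordinary $\sV$, take $F$ to be truncation to presheaves of sets. Then $\sK(\sV)$ is an ordinary multicategory, and by Kelly's theorem our operads in $\sV$ are the classical ones.
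\item For presentable $\sV$, take $F$ to be the localization of $\sP(\sV)$ onto the presheaves that carry small colimits to limits. That category contains $\sV$ as a full subcategory closed under $\otimes$ and small colimits. Hence our definitions agree with those of Sections \ref{prel} and \ref{pres}.
\item The subcategory $\sV_a$ contains $\mI$, is closed under $\otimes$, and contains all terms of unital $\LA$-sequences. Taking $F\colon\sP(\sV_a)\to\sP(\sV)$, we find that $\sU(\sV_a)\simeq\sU(\sV)$.
\end{enumerate}
\end{rem}

For ordinary $\sV$, the presheaves can be eliminated from the definition. An \emph{$r$-level tree} $T$ is a chain of maps of finite sets $K_r\to\cdots\to K_1\to K_0=1$. For $v\in K_{l-1}$, let $T_v\subset K_l$ be its preimage, and put
\[ \sD_T=\bigotimes_{l=1}^r\ \bigotimes_{v\in K_{l-1}}\sD_l(T_v). \]

\begin{prop}\label{explicit}
Let $\sV$ be ordinary and $r\geq1$. A multimorphism from $(\sD_1,\dots,\sD_r)$ to $\sF$ is a family of maps $\phi_T\colon\sD_T\to\sF(K_r)$ with the following properties.
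\begin{enumerate}[(a)]
\item It is natural for isomorphisms of trees and for restriction to subsets of $K_r$.
\item Let $1\leq l<r$ and let $e\in K_l$ have empty preimage. Let $\sD_T^e$ be $\sD_T$ with the factor $\sD_{l+1}(T_e)$ omitted. Then the composites
\[ \sD^e_T\rtarr\sD_T\rtarr\sF(K_r)\quad\text{and}\quad\sD^e_T\rtarr\sD_{T\smallsetminus e}\rtarr\sF(K_r) \]
agree. The first inserts $\eta$ at $e$, and the second restricts away the input $e$ in the factor of $\sD_l$ that has it.
\item When $K_1$ is empty, $\phi_T\colon\sD_1(0)\to\sF(0)$ preserves base maps.
\end{enumerate}
A nullary multimorphism to $\sF$ is a map $\mI\to\sF(1)$ that restricts to $\eta$.
\end{prop}
\begin{proof}
We may work in presheaves of sets. There $(\sD_1\circ\cdots\circ\sD_r)(n)$ is the colimit of the $\sD_T$ over the groupoid of trees with $K_r=n$ \cite[\S2]{Ching}. The relative product is its quotient obtained by identifying, for each $l<r$, the right action of $\sB$ on $\sD_l$ with the left action of $\sB$ on $\sD_{l+1}$. An inserted level labelled by $\sB$ marks some elements of $K_l$ with the constant. The right action deletes them, and the left action labels them by $\eta$. These identifications are generated by those with one marked element, which give (b). Restriction maps come from the right action on $\sD_r$, and the base map comes from the left action on $\sD_1$. This gives (a) and (c). The last statement describes the based maps $\mI_1\to\sF$.
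\end{proof}

\section{The Kelly monoidal structures}\label{mon}

We prove Theorems \ref{B} and \ref{C} together. In the \emph{based case}, $\sV$ has countable colimits. In the \emph{unital case}, we use Remark~\ref{agree}(iii) to assume that $\sV=\sV_a$; then $\sV$ has finite coproducts, and all $\LA$-sequences are taken to be unital. In both cases, $\odot$ denotes the product in presheaves.

A \emph{reflection} of a presheaf $P$ is an initial map $P\to LP$ to an object of $\sV$. A colimit of presheaves $P_j$ with reflections has a reflection whenever the $LP_j$ have a colimit in $\sV$, and the reflection is that colimit.

\begin{prop}\label{oplax}
In both cases the multicategory is normal oplax monoidal, with
\[ \mu_r(\sD_1,\dots,\sD_r)=L(\sD_1\odot\cdots\odot\sD_r), \]
where $L$ is applied termwise.
\end{prop}
\begin{proof}
Consider the closure of $\sV$ in $\sP(\sV)$ under countable colimits in the based case, and under finite coproducts in the unital case. It is closed under $\otimes$, and its objects have reflections. By Proposition~\ref{formula}, the $\LA$-sequences with terms in this closure are closed under $\odot$, and $\mI_1$ is one of them. The termwise reflection of such a sequence is based, is unital if the sequence is, and has the same maps to $\LA$-sequences in $\sV$.
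\end{proof}

Proposition~\ref{formula} now gives the stated formulas for $\mu_2$. In the unital case, iterating it shows that $\mu_r(\sD_1,\dots,\sD_r)(n)$, for $n,r\geq1$, is the finite coproduct of the $\sD_T$ over the chains of partitions of $n$, regarded as trees with surjective maps. In the ordinary based case, $\mu_r$ is the quotient of Ching's $r$-fold product by the relations (b) of Proposition~\ref{explicit}. This is a closed formula for the construction asked for in \cite[\S11.3]{MZZ}.

\begin{defn}
A map $f$ of presheaves is a \emph{$\otimes$-equivalence} if $\Map(A\otimes f,B)$ is an equivalence for all $A,B\in\sV$. A presheaf is \emph{exact} if it admits a $\otimes$-equivalence to an object of $\sV$. Such a map is necessarily its reflection.
\end{defn}

\begin{lem}\label{exact}
\begin{enumerate}[(i)]
\item The $\otimes$-equivalences satisfy two out of three and are closed under colimits, retracts, and tensor products. Hence $\odot$ preserves termwise $\otimes$-equivalences in each variable.
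\item The presheaf colimit of a diagram in $\sV$ is exact if and only if the diagram has a colimit in $\sV$ that is preserved by every $A\otimes-$.
\item Exactness is invariant under $\otimes$-equivalence and closed under $\otimes$. A retract of an exact presheaf is exact if it has a reflection.
\end{enumerate}
\end{lem}
\begin{proof}
The first three properties in (i) hold because $\Map(A\otimes-,B)$ carries colimits to limits. The class is closed under tensoring with objects of $\sV$, hence with their colimits, hence with all presheaves. Proposition~\ref{formula} gives the statement about $\odot$. Part (ii) restates the definition. For (iii), let $P\to Q$ be a $\otimes$-equivalence. If $Q$ is exact, then so is $P$, by composition. If $P$ is exact, then $P\to LP$ extends over $Q$, and two out of three applies. Closure under $\otimes$ follows from (i). If $P$ is a retract of $Q$ and both have reflections, then $P\to LP$ is a retract of $Q\to LQ$.
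\end{proof}

Our test objects are towers. A sequence $Z_0\leftarrow Z_1\leftarrow\cdots$ in $\sV$ defines a $\LA$-diagram, with trivial symmetric group actions, by composition with the cardinality functor $\LA\to(\mathbb N,\leq)$. We write $[Z_0,\dots,Z_j]$ for a tower whose later terms are the initial object of $\sV$.

\begin{thm}\label{crit}
In either case, the oplax structure is monoidal if and only if the empty presheaf and all presheaves $(\sD\odot\sE)(n)$, for $\LA$-sequences $\sD$ and $\sE$ in $\sV$, are exact. In the based case, these conditions imply that the presheaf coend $\sG\otimes_\LA X^{\otimes*}$ is exact for every $\LA$-diagram $\sG$ and based object $X$ in $\sV$.
\end{thm}
\begin{proof}
Assume the conditions. Then $\mI_1$ is termwise exact. If $P$ and $Q$ are termwise exact $\LA$-sequences of presheaves, then $P\odot Q\to LP\odot LQ$ is a termwise $\otimes$-equivalence, so $P\odot Q$ is termwise exact. By induction, every product $P=\sD_{l+1}\odot\cdots\odot\sD_{l+s}$ with $s\geq0$ is termwise exact. The map $\alpha$ is obtained by applying $L$ to
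\[ \sD_1\odot\cdots\odot P\odot\cdots\odot\sD_r\rtarr\sD_1\odot\cdots\odot LP\odot\cdots\odot\sD_r. \]
This is a termwise $\otimes$-equivalence, so $\alpha$ is an equivalence.

Conversely, assume that the structure is monoidal, and let $A\in\sV$. Put $\sT=[A\amalg\mI,A]$ in the based case. In the unital case, choose a map $A\to\mI$ and put $\sT=[\mI,A]$. The unit $\mu_0=L\mI_1$ is unital, with terms $\mI$ and $\emptyset$ in arities $1$ and $2$. Evaluating the equivalence $\sT\simeq\mu_2(\sT,\mu_0)$ in arity $2$ gives
\[ \emptyset\simeq(A\otimes\emptyset)\amalg(\emptyset\otimes\mI\otimes\mI)\simeq A\otimes\emptyset \]
in $\sV$. Since $A$ is arbitrary, the empty presheaf is exact.

Let $\sT'$ be obtained from $\sT$ by putting the empty presheaf in arities $\geq2$. We now know that $\sT'\to\sT$ is a termwise $\otimes$-equivalence. In the formula for $(\sT'\odot P)(n)$ with $n\geq1$, only the partition with one block contributes, and $\sT'(1\amalg-)=\LA(-,0)\cdot A$. Therefore
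\[ (\sT'\odot P)(n)\simeq A\otimes P(n), \]
naturally in $P$. Take $P=\sD\odot\sE$. In arity $n\geq1$, the equivalence
\[ \alpha\colon\mu_3(\sT,\sD,\sE)\rtarr\mu_2(\sT,\mu_2(\sD,\sE)) \]
is then the canonical map $L(A\otimes P(n))\to A\otimes LP(n)$. Since $A$ is arbitrary, $P(n)$ is exact. In the unital case $P(0)=\mI$, and we are done.

In the based case, take $\sE=[X,\mI]$, with restriction map the base map of $X$. Then $P(1)=\sD(1\amalg-)\otimes_\LA X^{\otimes*}$ is exact. This holds for any $\LA$-diagram $\sD$, since we can adjoin a base map by replacing $\sD(0)$ with $\sD(0)\amalg\mI$, leaving $\sD(1\amalg-)$ unchanged. By Lemmas \ref{shift} and \ref{exact}(iii), every $\sG\otimes_\LA X^{\otimes*}$ is exact. This proves the last statement. It also gives the exactness of $(\sD\odot\sE)(0)=\sD\otimes_\LA\sE(0)^{\otimes*}$, which was the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
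Each $(\sD\odot\sE)(n)$ is a finite coproduct, in presheaves, of objects of $\sV$. If $\otimes$ distributes over finite coproducts, these presheaves and the empty one are exact. Conversely, let $B$ and $C$ be objects with chosen maps to $\mI$. For $\sD=[\mI,\mI,C]$ and $\sE=[\mI,\mI,B]$, the presheaf $(\sD\odot\sE)(2)$ is the coproduct of $B$ and $C$. If the structure is monoidal, then Theorem~\ref{crit} and Lemma~\ref{exact}(ii) show that every $A\otimes-$ preserves this coproduct and the initial object.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Part (i) is Theorem~\ref{crit}, translated by Lemma~\ref{exact}(ii).

The conditions in (ii) make each coend in Proposition~\ref{formula} exact, and they make finite coproducts of exact presheaves exact. They are therefore sufficient. Necessity of the condition on coends is the last statement of Theorem~\ref{crit}. Necessity of the condition on coproducts follows from the towers used in the previous proof.

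The condition in (iii) is sufficient by (i). Suppose that $\sV$ is additive and the structure is monoidal. All objects are augmentable, so $A\otimes-$ preserves finite coproducts, and all presheaves $\sG\otimes_\LA X^{\otimes*}$ are exact.

Given a map $C\to B$, take $\sG=[B,C]$ and $X=0$. Up to $\otimes$-equivalence, we may replace the zero terms of $\sG$ in arities $\geq2$ by empty presheaves. By Lemma~\ref{coends}(i), the presheaf pushout of $B\leftarrow C\to0$ is exact. Thus $A\otimes-$ preserves cofibers. In an additive category, the pushout of $f\colon C\to B$ and $g\colon C\to B'$ is the cofiber of $(f,-g)\colon C\to B\oplus B'$. Hence $A\otimes-$ preserves pushouts.

Given objects $B_m$, let $\sG$ be the tower with these terms and zero maps, and let $X=\mI\oplus\mI$. The map to $X$ from the presheaf coproduct $\mI\amalg\mI$ is a $\otimes$-equivalence. By Lemma~\ref{coends}(ii), the presheaf $\coprod_m(B_m)_{\SI_m}$ is exact. The actions are trivial, so the presheaf $\coprod_mB_m$ is a retract of it and is exact too. Thus $A\otimes-$ preserves countable coproducts and pushouts, hence all countable colimits \cite[4.4.2.7]{HTT}.
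\end{proof}

\section{A comparison of strict and homotopy unitality}\label{strict}

Let $\sM$ be as in Theorem~\ref{D}, and let $\sM^c$ be its subcategory of cofibrant objects. The localization $\gamma\colon\sM^c\to\sM_\infty$ is symmetric monoidal, and $\sM_\infty$ is presentable \cite[4.1.7.6, 1.3.4.22]{HA}. We need three further known results.

\begin{enumerate}[(M1)]
\item Let $O$ be a colored operad in sets on whose operations the symmetric groups act freely. Suppose that $O$-algebras in $\sM$ have the transferred model structure. Then cofibrant algebras have cofibrant underlying objects \cite[Theorem 6.3.1]{WY}, and the forgetful functor preserves sifted homotopy colimits \cite[Proposition 7.9]{PS}; see also \cite[\S7]{WY2}.
\item If $\mI$ is fibrant or $\sM$ is right proper, then $(\sM/\mI)_\infty\simeq\sM_\infty/\mI$. See \cite[7.6.13]{Cis} for the first case; the second reduces to it by \cite[Proposition 2.5]{Rezk}.
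\item Let $(\sA,\odot,J)$ be a cocomplete monoidal category in which $\odot$ preserves colimits in the first variable and sequential colimits in the second. Then the free monoid on $X$ exists. With the structure given by its unit and by left multiplication by $X$, it is the initial algebra of the endofunctor $H(Z)=J\amalg(X\odot Z)$, namely $\operatorname{colim}_jH^j(\emptyset)$. See \cite[\S23]{Kel80} for ordinary categories, and \cite[Theorem B.2 and its proof]{BCN} in general.
\end{enumerate}

Constant-free operads are the algebras over a colored operad $O$ as in (M1). Its operations are planar trees without nullary vertices, with numbered leaves and numbered vertices, and the symmetric groups act freely by renumbering the vertices.

Let $\LA_{>0}\subset\LA$ consist of the nonempty sets. Since $0$ is terminal in $\LA^{op}$, the underlying category of $\sU(\sV)$ is $\Fun(\LA_{>0}^{op},\sV/\mI)$. Its colimits are computed termwise in positive arities. By Theorem~\ref{B}, the multicategories $\sU(\sM)$, $\sU(\sM^c)$, and $\sU(\sM_\infty)$ are monoidal. In the first and third, the partition formula shows that the product preserves colimits in the first variable and sifted colimits in the second, so that (M3) applies. Give $\sU=\sU(\sM)$ the projective model structure. By (M2) and \cite[1.3.4.25]{HA}, $\gamma$ induces an equivalence $\sU_\infty\simeq\sU(\sM_\infty)$.

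Let $\sS$ be the monoidal category of symmetric sequences in $\sM$ with $\emptyset$ in arity $0$, also with the projective model structure. Let $\rho\colon\sU\to\sS$ forget the restriction maps and the term of arity $0$. Write $F_\sU$ and $F_\sS$ for the free monoid functors. The fact that $\rho$ preserves free operads also appears in \cite[\S A.3]{Fr2}.

\begin{lem}\label{transfer}
The category $\Mon(\sU)$ of unital operads is a combinatorial model category with termwise weak equivalences and fibrations. The functor $\rho\colon\Mon(\sU)\to\Mon(\sS)$ is left Quillen.
\end{lem}
\begin{proof}
By the partition formula, the canonical map $\rho\sD\circ\rho\sE\to\rho(\sD\odot\sE)$ is an isomorphism. Thus $\rho\colon\sU\to\sS$ is strong monoidal. It preserves colimits, so it has a right adjoint $R$, which is lax monoidal. The adjunction therefore lifts to monoids. Since $R$ commutes with the forgetful functors, $\rho F_\sU\cong F_\sS\rho$.

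The generating acyclic cofibrations of $\sU$ are, in positive arities, the maps $\LA(-,n)\cdot j$, where $j$ is a generating acyclic cofibration of $\sM/\mI$. Since $\SI_m$ acts freely on $\LA(m,n)$, $\rho$ carries them to acyclic cofibrations of $\sS$. The same argument applies to cofibrations. It follows that $\rho$ carries any relative cell complex built from the maps $F_\sU(\LA(-,n)\cdot j)$ to an acyclic cofibration of $\Mon(\sS)$. As $\rho$ reflects weak equivalences, such a complex is a weak equivalence. The category $\Mon(\sU)$ is locally presentable, since the free monoid monad preserves filtered colimits. Kan's transfer theorem now gives the model structure, and our description of the generators shows that $\rho$ is left Quillen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Lemma~\ref{transfer} and (M1), cofibrant unital operads have cofibrant terms. By the naturality in Theorem~\ref{A}, $\gamma$ induces a map $\sU(\sM^c)\to\sU(\sM_\infty)$ of multicategories. It is strong monoidal because $\gamma$ preserves finite coproducts. Applying it to cofibrant operads gives a functor
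\[ \Phi\colon\Mon(\sU)_\infty\rtarr\Mon(\sU(\sM_\infty)) \]
over $\sU(\sM_\infty)$. By Theorem~\ref{A}, the target is the category of unital operads in $\sM_\infty$. We verify the hypotheses of (H4).

Both forgetful functors are conservative, and both have left adjoints, by Lemma~\ref{transfer} and (M3). The one on the target of $\Phi$ preserves sifted colimits since the product does \cite[3.2.3.1]{HA}. For the one on the source, we may test this after the conservative, colimit preserving evaluation functor $\sU(\sM_\infty)\to\prod_{n\geq1}\sM_\infty$. The composite is the derived functor of $\rho$ followed by the forgetful functor of (M1), so it preserves sifted colimits. Thus both forgetful functors are monadic.

It remains to compare free objects. Let $X\in\sU$ be cofibrant and let $H$ be as in (M3). Write $\emptyset$ for the initial object of $\sU$. In each positive arity, $H^j(\emptyset)\to H^{j+1}(\emptyset)$ is the inclusion of a coproduct summand, and both that summand and its complement are cofibrant. This is clear for $j=0$ and follows inductively from the partition formula and distributivity. The colimit $F_\sU X$ is therefore a homotopy colimit.

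The functor $\gamma$ preserves the initial object, finite coproducts, and Kelly products, so it commutes with $H$. It therefore carries the canonical cocone from the $H^j(\emptyset)$ to the $H$-algebra $F_\sU X$ into the corresponding cocone for the $H$-algebra $\Phi F_\sU X$. We have just seen that the latter is a colimit cocone, so $\Phi F_\sU X$ is an initial $H$-algebra. By (M3), so is the free monoid on $\gamma X$. The comparison map between them is a map of monoids under $\gamma X$, hence a map of $H$-algebras, hence an equivalence.
\end{proof}

\section{Remarks on examples}\label{remarks}

\subsection{Remarks on the unital case}
Theorem~\ref{B} gives an honest monoidal category of unital $\LA$-sequences in finite sets, in schemes, and in finitely generated projective modules, although these categories are not cocomplete. It does the same for the category of all topological spaces, where products do not preserve quotients. It also applies to every additive category with a biadditive tensor product, and to its opposite. Unital cooperads in such a category are therefore comonoids in a monoidal category, with no finiteness condition on their terms.

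In contrast, consider the opposite of the category of based sets under the smash product. Every object is augmentable. If $A$ has three points, then $A\wedge(S^0\times S^0)$ has seven points while $A\times A$ has nine. The structure on unital $\LA$-sequences is thus oplax but not monoidal.

\subsection{A remark on finite colimits}
For ordinary $\sV$ in which $\otimes$ preserves finite coproducts, Lemma~\ref{day} shows that our $\mu_2$ is the Kelly product of \cite{MZZ}. Theorem~\ref{B} thus confirms the unital half of their theorem under their stated hypothesis. By Theorem~\ref{C}(iii), the based half needs more. In fact, no choice of associativity isomorphisms can repair it.

\begin{prop}
Let $\sV$ be the opposite of the category of rational vector spaces. Then $\sV$ is bicomplete and $\otimes$ preserves finite colimits, but there are $\LA$-sequences for which $\mu_2(\sF,\mu_2(\sD,\sE))$ and $\mu_2(\mu_2(\sF,\sD),\sE)$ are not isomorphic.
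\end{prop}
\begin{proof}
The first assertions hold because the tensor product of vector spaces is exact. Let $Y$ be a based object of dimension $\lambda=\beth_\omega$, and let $\sF=\LA(-,1)\cdot Y$. By the co-Yoneda lemma, $\mu_2(\sF,-)=Y\otimes-$. Let $\sD$ be constant at $\mathbb Q$, and let $\sE$ be $\mathbb Q\oplus\mathbb Q$ in arity $0$, based by the first summand, and zero elsewhere. Coproducts in $\sV$ are products of vector spaces. The computation in Lemma~\ref{coends}(ii), which uses only distributivity over finite coproducts, gives
\[ \mu_2(\sF,\mu_2(\sD,\sE))(0)\cong Y\otimes\prod_{m\geq0}\mathbb Q
\quad\text{and}\quad
\mu_2(\mu_2(\sF,\sD),\sE)(0)\cong\prod_{m\geq0}Y. \]
The first has cardinality $\lambda$. The second has cardinality $\lambda^{\aleph_0}$, which exceeds $\lambda$ by K\"onig's theorem.
\end{proof}

This does not affect the applications of \cite{MZZ} to closed categories. In the present example, Theorem~\ref{A} still identifies based operads with monoids, now for the oplax structure of Theorem~\ref{C}.

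\end{document}
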